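# Multiple integral representations beyond the Dirichlet process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peccati expanded every square-integrable functional of a Dirichlet–Ferguson process into orthogonal multiple integrals with degenerate kernels, and Last and Picker recently computed the kernels in closed form. We extend both results to the two-parameter Pitman–Yor processes with non-atomic base measure. Degeneracy must then be taken relative to an explicit relabelling operator. We also determine, on an arbitrary Polish space, all random probability measures for which ordinary degenerate kernels give orthogonal integrals. This yields a converse to Peccati's theorem and a complete classification of infinite Hoeffding decomposable sequences, previously known for two colours. Finally, every species sampling model with non-atomic base measure has an orthogonal multiple integral representation. Under a non-degeneracy assumption, only the Pitman–Yor processes among them admit a projection formula with constant coefficients for functionals of the weights.

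## 1. Introduction and preliminaries

Let $P$ be a random probability measure on a Polish space $(A,\mathcal A)$, and let $\mathbf X=(X_i)_{i\ge1}$ be conditionally i.i.d. with law $P$. We write $[n]=\{1,\dots,n\}$, $\mathbf X_J=(X_i)_{i\in J}$, $\mathbf X_n=\mathbf X_{[n]}$ and $(t)_n=t(t+1)\cdots(t+n-1)$. Let $\mu_n$ be the law of $\mathbf X_n$, and let $H_n$ be the space of symmetric elements of $L^2(\mu_n)$, with $H_0=\mathbb R$.

The multiple integral $I_n:H_n\to L^2(P)$ and its adjoint are
$$I_nh=\int_{A^n}h\,dP^{\otimes n}=\mathbb E[h(\mathbf X_n)\mid P],\qquad I_n^*F(x)=\mathbb E[F\mid \mathbf X_n=x].$$
Here $L^2(P)$ denotes the square-integrable functionals of $P$. Define $\Gamma:H_n\to H_{n-1}$ by $\Gamma h(\mathbf X_{n-1})=\mathbb E[h(\mathbf X_n)\mid\mathbf X_{n-1}]$. Its kernel $\Xi_n$ is the space of *degenerate* kernels of order $n$.

For a Dirichlet–Ferguson (DF) process [7], Peccati [12] proved that each $F\in L^2(P)$ is, in exactly one way, an orthogonal sum
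$$F=\mathbb EF+\sum_{n\ge1}I_nh_n\tag{1}$$
with $h_n\in\Xi_n$. His kernels involve coefficients obtained as limits of a recursion. Last and Picker [10] replaced this description by a closed formula. We study how far these results extend beyond DF processes.

### 1.1. Preliminary example: a quadratic functional

Let $P=\sum_ip_i\delta_{\xi_i}$ be a Pitman–Yor process [15, 16] with parameters $0<\sigma<1$, $\theta>-\sigma$ and non-atomic base measure $\nu$. Take a non-zero centred $f\in L^2(\nu)$, and put $\beta=(2-\sigma)/(\theta+2)$. Since $\mathbb E\sum p_i^3=\beta\,\mathbb E\sum p_i^2$, the variable
$$\sum_i(p_i^2-\beta p_i)f(\xi_i)=I_2h,\qquad h(x,y)=\mathbf 1_{\{x=y\}}f(x)-\tfrac\beta2\big(f(x)+f(y)\big),$$
is orthogonal to all integrals of order at most one. Its kernel is not degenerate, because
$$\Gamma h=-\frac{\sigma(\theta+\sigma)}{2(\theta+1)(\theta+2)}\,f .$$
However, $h$ becomes degenerate when it is multiplied by $1-\sigma/2$ on the diagonal and by $1-\sigma$ elsewhere. A correction of this kind works at every order.

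### 1.2. Discussion of the main results

The *clusters* of $x\in A^n$ are the classes of indices with equal coordinates. Denote their sizes by $a_1,\dots,a_\ell$ and their values, or *labels*, by $z_1,\dots,z_\ell$. For a fixed partition into clusters, a kernel is a function of the labels. Put $R_jh=h-\int h\,\nu(dz_j)$ and
$$V=\prod_{j=1}^\ell\Big(1-\frac{\sigma}{a_j}R_j\Big),\qquad V^{-1}=\prod_{j=1}^\ell\Big(1+\frac{\sigma}{a_j-\sigma}R_j\Big).\tag{2}$$
For $\sigma\ge0$, $V$ is the Markov operator that redraws the label of each cluster of size $a$ with probability $\sigma/a$.

Theorem 1 states that every square-integrable functional of a Pitman–Yor process has a unique expansion (1) in which $Vh_n$ is degenerate. The terms are orthogonal, and
$$h_n(x)=\frac{\theta+2n-1}{n!}\sum_{J\subset[n]}(-1)^{n-|J|}(\theta+|J|)_{n-1}\,\big(V^{-1}I_{|J|}^*F\big)(x_J),\tag{3}$$
$$\operatorname{Var}F=\sum_{n\ge1}\frac{n!}{(\theta+n)_n}\,\langle h_n,Vh_n\rangle .\tag{4}$$
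For $\sigma=0$ the operator $V$ is the identity, and we recover the expansion of [12] and the formula of [10].

Theorem 2 identifies all $P$ for which no correction is needed, that is, for which the spaces $I_n(\Xi_n)$ are orthogonal. On a finite set the answer is as follows. The set is divided into classes, and each class into cells. One class is chosen at random, its cells receive Dirichlet weights, and the weight of each cell is spread over its points in fixed proportions. Theorem 2 proves the corresponding statement on every Polish space, with no assumption on $P$.

The same theorem classifies the infinite Hoeffding decomposable sequences of [11]. El-Dakkak and Peccati [4] solved this problem for two colours, and for more colours within a class of normalized infinitely divisible priors. El-Dakkak, Peccati and Prünster [5] then found examples that are neither Pólya nor i.i.d. These have one class and two cells.

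### 1.3. Some motivations from Bayesian prediction

For a Pitman–Yor prior, the expansion (1) gives the Bayes estimator of any $F\in L^2(P)$ under quadratic loss. By Proposition 1 below,
$$\mathbb E[F\mid\mathbf X_N]=\mathbb EF+\sum_{k=1}^N\gamma_{N,k}\,\big(Vh_k^{[N]}\big)(\mathbf X_N),\qquad \gamma_{N,k}=\frac{N!}{(N-k)!\,(\theta+N)_k},\tag{5}$$
where $h^{[N]}$ is the $U$-statistic with kernel $h$.

Theorem 2 also describes all priors whose predictive means are additive in the observations. For urns with a fixed reinforcement kernel, the exchangeable models were characterized by Sariev and Savov [17, 18]. They are the kernel based Dirichlet sequences of [1], whose priors are described in [3], and they correspond to a single class in the description above. We assume neither positivity of the reinforcement nor any relation between different sample sizes.

### 1.4. Further remarks and organization of the paper

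Commutation relations between adding and deleting a point are known for unlabelled Ewens–Pitman partitions; see Petrov [13, 14] and Fulman [8]. We borrow this method. The new ingredient is $V$, which makes such a relation hold for labelled samples. On functionals of the ranked weights alone, $V$ plays no role, and (3) corresponds to the spectral expansion in [6]. For Dirichlet measures, the numerical coefficients in (3) also occur in the kernel polynomials of [9].

Sections 2 and 3 collect facts about $U$-statistics and the Pitman–Yor urn. Theorems 1 and 2 are proved in Sections 4 and 5. Section 6 treats general species sampling models.

## 2. Exchangeable sequences and Hoeffding decompositions

In this section $P$ is arbitrary. For $h\in H_k$ and $N\ge k$, set
$$h^{[N]}(x)=\binom Nk^{-1}\sum_{J\subset[N],\,|J|=k}h(x_J),\qquad SU_{N,k}=\{h^{[N]}:h\in H_k\}.$$
Then $(h^{[N]})^{[M]}=h^{[M]}$ and $I_Nh^{[N]}=I_kh$. The adjoint of $h\mapsto h^{[k+1]}$ is $\Gamma$, and $\Gamma I_{n+1}^*=I_n^*$.

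**Lemma 1.** *The spaces $SU_{N,k}$ are closed, and $H_n=\Xi_n\oplus SU_{n,n-1}$. For $h\in H_k$, we have $h^{[N]}(\mathbf X_N)\to I_kh$ in $L^2$.*

**Proof.** By conditional independence,
$$\mathbb E[h(\mathbf X_J)h(\mathbf X_K)]=\mathbb E\big[\mathbb E[h(\mathbf X_J)\mid P,\mathbf X_{J\cap K}]^2\big]\ge0.$$
Keeping only the terms $J=K$ gives $\|h^{[N]}\|^2\ge\binom Nk^{-1}\|h\|^2$. Hence $SU_{N,k}$ is closed, and $\Xi_n^\perp=SU_{n,n-1}$. Finally, $h(\mathbf X_J)-I_kh$ and $h(\mathbf X_K)-I_kh$ are orthogonal when $J\cap K=\emptyset$, and the proportion of such pairs tends to one. $\square$

Following [11], $\mathbf X$ is *Hoeffding decomposable* if $SU_{N,k}\ominus SU_{N,k-1}=\{h^{[N]}:h\in\Xi_k\}$ for all $1\le k\le N$. By Lemma 1, this is equivalent to
$$h^{[N]}\perp SU_{N,k-1}\qquad\text{for all }h\in\Xi_k,\ 1\le k\le N.\tag{6}$$

Let $\mathcal P_n$ be the closure of $I_n(H_n)$. Put $\mathcal J_0=\mathbb R$ and $\mathcal J_n=\mathcal P_n\ominus\mathcal P_{n-1}$. Polynomials in the variables $P(C)$, $C\in\mathcal A$, are dense in $L^2(P)$ [12, Lemma 2]. Therefore $L^2(P)=\bigoplus_n\mathcal J_n$.

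## 3. Urn construction of the Pitman–Yor process

Suppose that $0\le\sigma<1$ and $\theta>-\sigma$, or that $\sigma<0$ and $\theta=m|\sigma|$ for an integer $m\ge1$. Let $\nu$ be a probability measure on $A$, non-atomic unless $\sigma=0$. The Pitman–Yor process is the directing measure of the exchangeable sequence with $X_1\sim\nu$ and
$$\mathbb P(X_{n+1}\in\cdot\mid\mathbf X_n)=\frac{(\theta+\ell\sigma)\nu+\sum_{j=1}^\ell(a_j-\sigma)\delta_{z_j}}{\theta+n};\tag{7}$$
see [2, 15]. For $\sigma=0$ it is the DF process with parameter $\theta\nu$, and we take $V$ to be the identity.

We use two standard facts. The measure $P$ is a.s. discrete, so all clusters of $\mathbf X$ are infinite. If $\nu$ is non-atomic, the labels are i.i.d. with law $\nu$, given the partition into clusters.

Thus, for $\sigma\ne0$, the space $L^2(\mu_n)$ is a weighted orthogonal sum of spaces $L^2(\nu^{\otimes\ell})$, one for each partition of $[n]$ with positive probability. On each summand, the $R_j$ are commuting orthogonal projections. Hence $V$ is self-adjoint, with spectrum between $1$ and $(1-\sigma)^n$. It fixes constants and commutes with permutations of the coordinates. Set
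$$\Xi_0^\sigma=\mathbb R,\qquad \Xi_n^\sigma=\{h\in H_n:Vh\in\Xi_n\}.$$

**Lemma 2.** *For $h\in H_k$, we have $\|Vh^{[N]}-h^{[N]}\|\to0$.*

**Proof.** We may assume $\sigma\neq0$. By symmetry, it suffices to treat $g(x)=h(x_1,\dots,x_k)$, viewed in $L^2(\mu_N)$. We have $R_jg=0$ unless cluster $j$ meets $[k]$. Let $a_*$ be the least size of such a cluster in $\mathbf X_N$. Expanding (2) on each partition gives
$$\|Vg-g\|^2\le\mathbb E\Big[\big((1+|\sigma|/a_*)^k-1\big)^2h(\mathbf X_k)^2\Big].$$
Since $a_*\to\infty$ a.s., dominated convergence applies. $\square$

## 4. Main results for Pitman–Yor processes

### 4.1. A commutation relation

For $n\ge0$, define $U:H_n\to H_{n+1}$ and $\Delta:H_{n+1}\to H_n$ by
$$Uh=(n+1)h^{[n+1]},\qquad \Delta=(\theta+n)V^{-1}\Gamma V.$$

**Lemma 3.** *For $n\ge1$ and $h\in H_n$, we have $\Delta Uh-U\Delta h=(\theta+2n)h$.*

**Proof.** If $\sigma=0$, then $\Delta g(x)=\int g(x,y)\,(\theta\nu+\sum_i\delta_{x_i})(dy)$. Substitution gives $\Delta Uh=(\theta+n)h+U\Delta h+nh$, for any $\nu$.

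Let $\sigma\ne0$. Since $R_j$ is a projection,
$$(a-\sigma)\Big(1-\frac\sigma aR_j\Big)^{-1}\Big(1-\frac\sigma{a+1}R_j\Big)=a-\sigma+\frac{\sigma}{a+1}R_j=:d_j(a).$$
Apply (7) to $Vg$, where $g\in H_{n+1}$. The factor of $V$ attached to a new cluster disappears when its label is integrated. The factors of unchanged clusters cancel against $V^{-1}$. Therefore
$$\Delta g(x)=(\theta+\ell\sigma)\int g(x,y)\,\nu(dy)+\sum_{j=1}^\ell d_j(a_j)\big[g(x,z_j)\big],\tag{8}$$
where $R_j$ acts on every occurrence of $z_j$. This also holds for $n=0$, with $\ell=0$. If $\sigma<0$, terms involving more than $m$ clusters have coefficient zero and are omitted.

Let $x^{-j}$ be $x$ with one point of cluster $j$ deleted. Then $Uh(x,y)=h(x)+\sum_ja_jh(x^{-j},y)$. Put
$$N_j=\int h(x^{-j},y)\,\nu(dy),\qquad C=\sum_{i\ne j}a_j\,d_i(a_i)\big[h(x^{-j},z_i)\big].$$
Formula (8) gives
$$\Delta Uh=(\theta+\ell\sigma)\Big(h+\sum_ja_jN_j\Big)+\sum_j(a_j+1)d_j(a_j)h+C,$$
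$$U\Delta h=\sum_ja_j\big(\theta+\ell\sigma-\sigma\mathbf 1_{\{a_j=1\}}\big)N_j+\sum_{j:\,a_j\ge2}a_jd_j(a_j-1)h+C.$$
In the difference, a cluster of size $a\ge2$ contributes
$$(a+1)d_j(a)h-a\,d_j(a-1)h=(2a-\sigma)h.$$
A singleton has $N_j=(1-R_j)h$, so it contributes $\sigma(1-R_j)h+2d_j(1)h=(2-\sigma)h$. The total is $(\theta+\ell\sigma)h+\sum_j(2a_j-\sigma)h=(\theta+2n)h$. $\square$

**Proposition 1.** *Let $h\in\Xi_k^\sigma$. Then $I_N^*I_kh=\gamma_{N,k}Vh^{[N]}$ for $N\ge k$, and $I_N^*I_kh=0$ for $N<k$.*

**Proof.** The case $k=0$ is trivial. For $k\ge1$ we have $\Delta h=0$. Lemma 3 and induction on $N\geq k$ give
$$(N+1)\Delta h^{[N+1]}=\sum_{j=k}^N(\theta+2j)\,h^{[N]}=(N-k+1)(\theta+N+k)\,h^{[N]}.$$
Since
$$\frac{\gamma_{N,k}}{\gamma_{N+1,k}}=\frac{(N-k+1)(\theta+N+k)}{(N+1)(\theta+N)},$$
the sequence $M_N=\gamma_{N,k}(Vh^{[N]})(\mathbf X_N)$, $N\ge k$, is a martingale. We have $\gamma_{N,k}\to1$, so Lemmas 1 and 2 show that $M_N\to I_kh$ in $L^2$. Thus $M_N=\mathbb E[I_kh\mid\mathbf X_N]$. The case $N<k$ follows from the case $N=k$, because $\Gamma Vh=0$. $\square$

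### 4.2. Chaotic decomposition and explicit formulae

**Theorem 1.** *Let $P$ be a Pitman–Yor process as in Section 3. Then $\mathcal J_n=I_n(\Xi_n^\sigma)$ for all $n$. Each $F\in L^2(P)$ has exactly one expansion (1) with $h_n\in\Xi_n^\sigma$. Its terms are orthogonal, its kernels are given by (3), and (4) holds. Moreover, each $I_n$ is bounded below on $H_n$.*

**Proof.** By Proposition 1, $I_n(\Xi_n^\sigma)\perp\mathcal P_{n-1}$, and
$$\mathbb E(I_nh)^2=\gamma_{n,n}\langle h,Vh\rangle,\qquad h\in\Xi_n^\sigma.\tag{9}$$
The inner product $\langle\cdot,V\cdot\rangle$ is equivalent to that of $H_n$. Hence $I_n$ is bounded below on $\Xi_n^\sigma$, and $I_n(\Xi_n^\sigma)$ is closed.

For this inner product, $\Xi_n^\sigma$ is the orthogonal complement of the closed space $SU_{n,n-1}$. By induction, every $g\in H_n$ can be written as $\sum_{k\le n}g_k^{[n]}$ with $g_k\in\Xi_k^\sigma$. Then $I_ng=\sum_kI_kg_k$ is an orthogonal sum. This proves that $\mathcal J_n=I_n(\Xi_n^\sigma)$. Since $\|g\|\le\sum_k\|g_k\|$, it also proves that $I_n$ is bounded below on $H_n$. Existence, uniqueness and (4) now follow from (9) and $L^2(P)=\bigoplus_n\mathcal J_n$.

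It remains to prove (3). Put $h_0=\mathbb EF$. Proposition 1 gives $V^{-1}I_r^*F=\sum_{k\le r}\gamma_{r,k}h_k^{[r]}$. The right side of (3) is therefore $\sum_{k\le n}e_{n,k}h_k^{[n]}$, where
$$e_{n,k}=(\theta+2n-1)\sum_{r=k}^n\frac{(-1)^{n-r}}{(n-r)!\,(r-k)!}\,\frac{(\theta+r)_{n-1}}{(\theta+r)_k}.$$
Clearly $e_{n,n}=1$. For $k<n$, the last ratio equals $(\theta+r+k)_{n-k-1}$, a polynomial in $r$ of degree $n-k-1$. The sum is a multiple of its finite difference of order $n-k$, so $e_{n,k}=0$. $\square$

## 5. The exact range of degenerate kernels

### 5.1. Layered DF processes

Let $B$ and $C$ be Polish spaces, and let $Z$ be a $C$-valued random variable. Let $(\alpha_z)_{z\in C}$ be a kernel of finite non-zero measures on $B$, and let $(\kappa_y)_{y\in B}$ be a kernel of probability measures on $A$. Given $Z$, let $D$ be a DF process with parameter $\alpha_Z$. Given $(Z,D)$, let the pairs $(Y_i,X_i)$ be i.i.d. with law $D(dy)\kappa_y(dx)$. Then $\mathbf X$ is directed by
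$$P=\int_B\kappa_y\,D(dy).$$
We call $P$ a *layered DF process* if there are Borel maps $b$ and $c$ such that
$$Y_1=b(X_1)\quad\text{and}\quad Z=c(Y_1)\qquad\text{a.s.}$$
In the language of Section 1.2, $Y_i$ is the cell of $X_i$, and $Z$ is the class.

**Theorem 2.** *For any random probability measure $P$ on a Polish space, the following are equivalent:*

1. *the spaces $I_n(\Xi_n)$, $n\ge1$, are pairwise orthogonal;*
2. *$I_n(\Xi_n)\perp I_1(\Xi_1)$ for every $n\ge2$;*
3. *$\mathbf X$ is Hoeffding decomposable;*
4. *for every $n\geq1$ and bounded measurable $f$, there is $r\in L^2(\mu_1)$ such that $\mathbb E[f(X_{n+1})\mid\mathbf X_n]=\sum_{i\le n}r(X_i)$;*
5. *$P$ has the law of a layered DF process.*

Since $I_n^*I_1f(\mathbf X_n)=\mathbb E[f(X_{n+1})\mid\mathbf X_n]$, condition 2 can be written as
$$I_n^*I_1f\in\Xi_n^\perp=SU_{n,n-1}\qquad\text{for all }n\ge2,\ f\in L^2(\mu_1).\tag{10}$$
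We first show that under (10) the law of $\mathbf X$ is determined by $\mu_2$, and then find the possible $\mu_2$. For two colours, a recursive determination of moments is also used in [4].

### 5.2. Reduction to two observations

**Lemma 4.** *If $\mathbf X$ and $\mathbf X'$ satisfy (10) and $\mu_2=\mu_2'$, then they have the same law.*

**Proof.** Suppose that $\mu_n=\mu_n'$ for some $n\ge2$. The two sequences then share the spaces $H_n$ and $\Xi_n$. For bounded $f$, put
$$d(x)=\mathbb E[f(X_{n+1})\mid\mathbf X_n=x]-\mathbb E[f(X'_{n+1})\mid\mathbf X'_n=x].$$
By (10), $d\perp\Xi_n$. By exchangeability, $\mathbb E[f(X_{n+1})\mid\mathbf X_{n-1}]=\mathbb E[f(X_n)\mid\mathbf X_{n-1}]$, and the latter is determined by $\mu_n$. Hence $\Gamma d=0$, that is, $d\in\Xi_n$. So $d=0$ and $\mu_{n+1}=\mu_{n+1}'$. $\square$

Write $\mu=\mu_1$ and $Q=I_1^*I_1$, so that $Qf(X_1)=\mathbb E[f(X_2)\mid X_1]$. The operator $Q$ is self-adjoint on $L^2(\mu)$. It satisfies $0\le Q\le1$ and $Q1=1$, and it preserves $L^\infty(\mu)$. Below, $\sigma$-fields are taken modulo $\mu$-null sets.

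**Lemma 5.** *Suppose that (10) holds for $n=2$. There exist $\sigma$-fields $\mathcal I\subset\mathcal G\subset\mathcal A$ and an $\mathcal I$-measurable $\lambda:A\to(0,1)$ such that*
$$Qf=\lambda\,\mu(f\mid\mathcal G)+(1-\lambda)\,\mu(f\mid\mathcal I).\tag{11}$$
*If $Q\ge\varepsilon>0$, one can take $\mathcal G=\mathcal A$ and $\lambda\ge\min(\varepsilon,1/2)$.*

**Proof.** *Step 1: a polynomial identity.* Let $f,g,h$ be bounded. By (10), there is $r\in L^2(\mu)$ with
$$\mathbb E[(h+Qh)(X_3)\mid\mathbf X_2]=r(X_1)+r(X_2).$$
Conditioning on $X_1$ gives $Q(1+Q)h=(1+Q)r$, so $r=Qh$. Consequently,
$$\mathbb E[f(X_1)\,g(X_2)\,(h+Qh)(X_3)]=\int(Qf\cdot g+f\cdot Qg)\,Qh\,d\mu.\tag{12}$$
Let $\mathfrak a$ be the set of polynomials $\sum c_{ijk}x^iy^jz^k$ such that
$$\sum c_{ijk}\int Q^if\cdot Q^jg\cdot Q^kh\,d\mu=0\qquad\text{for all bounded }f,g,h.$$
This set is an ideal, and it is invariant under permutations of $x,y,z$. Replace $g$ by $g+Qg$ in (12). The left side becomes symmetric in $g$ and $h$, so $\mathfrak a$ contains
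$$p(x,y,z)=(x+y)(1+y)z-(x+z)(1+z)y=(z-y)(x-yz).$$

*Step 2: the two $\sigma$-fields.* Since $Q$ is self-adjoint, $p\in\mathfrak a$ means that
$$Qf\cdot Qg=Q\big(Qf\cdot g+f\cdot Q^2g\big)-Q^2(f\cdot Qg).$$
Thus $Q(L^\infty)$ is an algebra of bounded functions containing the constants. Let $\mathcal G$ be the $\sigma$-field it generates. By the monotone class theorem, $(\ker Q)^\perp=L^2(\mathcal G)$.

Next, $2\langle f,(1-Q)f\rangle=\mathbb E(f(X_1)-f(X_2))^2$. Hence $\ker(1-Q)=L^2(\mathcal I)$, where $\mathcal I$ consists of the sets $E$ with $\mathbf 1_E(X_1)=\mathbf 1_E(X_2)$ a.s. In particular $\mathcal I\subset\mathcal G$. Put $K=L^2(\mathcal G)\ominus L^2(\mathcal I)$. This space is $Q$-invariant, and both $Q$ and $1-Q$ are injective on it.

*Step 3: elimination of $z$.* By symmetry, $(x-y)(z-xy)\in\mathfrak a$. Also, $z-xy$ divides $p(x,y,z)-p(x,y,xy)$. Therefore $\mathfrak a$ contains
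$$(x-y)\,p(x,y,xy)=-(x-y)\,x(1-x)\,y(1-y^2).$$
This says that
$$v\,Qu=u\,Qv\qquad\mu\text{-a.e.}\tag{13}$$
for $u=Q(1-Q)f$ and $v=Q(1-Q^2)g$. Each of these two families is dense in $K$. Passing to the limit in $L^1$, we obtain (13) for all $u,v\in K$.

*Step 4: the multiplier.* Choose a sequence $(u_j)$ with dense span in $K$ and $\sum\|u_j\|^2<\infty$. Let $w=\sum u_j^2$. Define $\lambda=w^{-1}\sum u_jQu_j$ on $\{w>0\}$, and $\lambda=1/2$ elsewhere. Every element of $K$ vanishes on $\{w=0\}$, so (13) gives $Qu=\lambda u$ for all $u\in K$.

The function $\lambda$ is $\mathcal G$-measurable. Since $\|\lambda^nu_j\|\le\|u_j\|$ for all $n$ and $j$, we have $|\lambda|\le1$. Moreover,
$$\langle\lambda,u\rangle=\langle1,Qu\rangle=\langle1,u\rangle=0\qquad(u\in K),$$
so $\lambda$ is $\mathcal I$-measurable. For $E\in\mathcal I$ we have $\mathbf 1_Eu_j\in K$. Taking $E=\{\lambda\le0\}$ and $E=\{\lambda=1\}$, and using Step 2 and $Q\geq0$, we get $0<\lambda<1$ a.e. Formula (11) now holds on each of $\ker Q$, $K$ and $L^2(\mathcal I)$.

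If $Q\ge\varepsilon$, then $\ker Q=\{0\}$, and the choice $E=\{\lambda<\varepsilon\}$ shows that $\lambda\ge\varepsilon$ on $\{w>0\}$. $\square$

### 5.3. Proof of Theorem 2 and a converse to Peccati's theorem

**Proof of Theorem 2.** $5\Rightarrow4$. The variables $Z,Y_1,\dots,Y_n$ are functions of $\mathbf X_n$. Given these variables, $\mathbf X_n$ is independent of $D$. Conjugacy of DF processes [7] therefore gives
$$\mathbb P(X_{n+1}\in\cdot\mid\mathbf X_n)=\frac{\int\kappa_y\,\alpha_Z(dy)+\sum_{i\le n}\kappa_{b(X_i)}}{\alpha_Z(B)+n}.\tag{14}$$
This is additive, since $Z=c(b(X_i))$ for each $i$.

$5\Rightarrow3$. Let $h\in\Xi_n$. By (6), it suffices to show that $\mathbb E[h(\mathbf X_n)g(\mathbf X_J)]=0$ for bounded $g$ and $|J|=n-1$. This is trivial for $n=1$. For $n\ge2$ we may assume that $J\cap[n]=[r]$ with $r\le n-1$.

Condition on $\mathcal F=\sigma(Z,\mathbf X_r)$. Then $D$ is a DF process with parameter $\alpha_Z+\sum_{i\le r}\delta_{Y_i}$. In $h$ and $g$, fix the first $r$ arguments at $\mathbf X_r$, and integrate each remaining argument $x_i$ against $\kappa_{y_i}$. This produces kernels $\bar h$ and $\bar g$ on $B$, of orders $n-r$ and $n-r-1$. We have
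$$\bar h(Y_{r+1},\dots,Y_n)=\mathbb E[h(\mathbf X_n)\mid\mathcal F,Y_{r+1},\dots,Y_n].$$
Since $\sigma(\mathcal F,Y_{r+1},\dots,Y_{n-1})\subset\sigma(\mathbf X_{n-1})$, the kernel $\bar h$ is a.s. square-integrable and degenerate under the conditional law. Proposition 1 with $\sigma=0$ gives
$$\mathbb E[h(\mathbf X_n)g(\mathbf X_J)\mid\mathcal F]=\mathbb E\Big[\int\bar h\,dD^{\otimes(n-r)}\int\bar g\,dD^{\otimes(n-r-1)}\,\Big|\,\mathcal F\Big]=0.$$

$3\Rightarrow1$. Let $N\to\infty$ in (6) and use Lemma 1.

$1\Rightarrow2$ is trivial, and $4\Rightarrow2$ follows from the reformulation (10).

$2\Rightarrow5$. Take $\mathcal I$, $\mathcal G$ and $\lambda$ from Lemma 5. Since $L^2(\mu)$ is separable, there are real Borel functions $s$ and $t$ generating $\mathcal I$ and $\mathcal G$. Let $b=(s,t)$, and let $c$ be the first coordinate map. If $\mathcal G=\mathcal A$, we may instead take $b=\mathrm{id}$ and $c=s$. Write $\lambda=\lambda_0\circ s$ with $\lambda_0$ Borel and $(0,1)$-valued.

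Let $Z$ have the law of $s(X_1)$. Let $\nu_z$ be the conditional law of $b(X_1)$ given $s(X_1)=z$, and let $\kappa_y$ be that of $X_1$ given $b(X_1)=y$. Put
$$\alpha_z=\big(\lambda_0(z)^{-1}-1\big)\nu_z,$$
and construct a sequence $\mathbf X'$ as in Section 5.1. The triple $(Z,Y_1,X_1')$ has the law of $(s(X_1),b(X_1),X_1)$. Hence the construction is layered, and $X_1'\sim\mu$.

By (14) with $n=1$, the operator $Q'$ of $\mathbf X'$ is given by (11), so $\mu_2'=\mu_2$. The sequence $\mathbf X'$ satisfies (10), by the implications already proved. Lemma 4 completes the proof. $\square$

**Corollary 1.** *The following are equivalent:*

(a) *the spaces $I_n(\Xi_n)$ are orthogonal, and each $F\in L^2(P)$ has exactly one expansion (1) with $h_n\in\Xi_n$;*

(b) *$P$ has the law of a layered DF process with $B=A$, $\kappa_y=\delta_y$ and $\alpha_Z(A)$ essentially bounded.*

*In particular, suppose that no $P(E)$, $E\in\mathcal A$, is a non-constant $\{0,1\}$-valued variable. Then (a) holds if and only if $P$ is a DF process.*

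**Proof.** Assume (a). Uniqueness makes $I_1$ injective, while existence and orthogonality make its range closed. Thus $Q\ge\varepsilon$ for some $\varepsilon>0$. The last assertion of Lemma 5 and the preceding construction give (b).

Assume (b). Orthogonality follows from Theorem 2. Apply Theorem 1 with $\sigma=0$, conditionally on $Z$. This shows that each $I_n$ is injective, which gives uniqueness. It also expands $F-\mathbb E[F\mid Z]$, with kernels that depend measurably on $Z$ by (3). Substitute $Z=c(x_1)$ in these kernels. By (4) and the bound on $\alpha_Z(A)$, the resulting functions are square-integrable, so they belong to $\Xi_n$. Adding $\mathbb E[F\mid Z=c(x)]-\mathbb EF$ to the first kernel gives (1).

Finally, (b) implies $P(c^{-1}(E))=\mathbf 1_{\{Z\in E\}}$ for Borel $E\subset C$. The additional hypothesis therefore forces $Z$ to be constant. $\square$

## 6. Further extensions: species sampling models

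A *species sampling model* [15] is a random measure
$$P=\sum_ip_i\delta_{\xi_i}+\Big(1-\sum_ip_i\Big)\nu,$$
where the $\xi_i$ are i.i.d. with law $\nu$ and independent of the weights $(p_i)$. If $\nu$ is non-atomic, the labels of $\mathbf X$ are i.i.d. with law $\nu$, independently of the partition and the weights. A Pitman–Yor process with an arbitrary base measure $\nu$ is defined by the same formula, with the weights of the process in Section 3.

**Proposition 2.** *Let $P$ be a species sampling model with non-atomic $\nu$, or a Pitman–Yor process with arbitrary $\nu$. Then each $F\in L^2(P)$ has an orthogonal expansion (1) with $h_n\in H_n$ and*
$$\mathbb E[h_n(\mathbf X_n)\mid X_{n+1},\dots,X_{2n-1}]=0.\tag{15}$$
*In the second case the kernels are unique.*

**Proof.** Condition (15) says that $I_nh_n\perp\mathcal P_{n-1}$. It therefore suffices to show that $I_n$ has closed range and, in the second case, is injective.

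In the first case, decompose $L^2(\mu_n)$ according to partitions, as in Section 3. Consider the operators of the following form: select the component at one partition, integrate some of its labels against $\nu$, and replace its remaining labels injectively by labels of a second partition. There are finitely many such operators, and a product of two of them is another one or zero. Their span is thus a finite-dimensional algebra. Conditioning on the partition of $[2n]$ shows that this algebra contains the operator
$$I_n^*I_nh(x)=\mathbb E[h(X_{n+1},\dots,X_{2n})\mid\mathbf X_n=x].$$
So the self-adjoint operator $I_n^*I_n$ has finite spectrum, and $I_n$ has closed range.

In the second case, $P$ is the image under a Borel map $\phi$ of a Pitman–Yor process on $[0,1]$ with uniform base measure. The map $h\mapsto h\circ\phi^{\otimes n}$ preserves norms and multiple integrals. By Theorem 1, $I_n$ is bounded below. $\square$

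We do not obtain a closed formula for the kernels when $\sigma\ne0$ and $\nu$ has atoms. For other species sampling models there is an obstruction to a formula like (3). On functionals of the ranked weights, (3) expresses the projection $\pi_n$ onto $\mathcal J_n$ as
$$\pi_nF=\sum_{r=0}^nt_{n,r}\,I_rI_r^*F,\tag{16}$$
with constants $t_{n,r}$. This property singles out the Pitman–Yor family.

**Theorem 3.** *Let $P$ be a species sampling model with non-atomic $\nu$. Suppose that, for all $n$, the map $I_n$ is injective on $H_n$ and every partition of $[n]$ has positive probability. There are constants for which (16) holds, for all $n$ and all square-integrable functionals of the ranked weights, if and only if $P$ is a Pitman–Yor process with $0\le\sigma<1$.*

**Proof.** Only necessity remains to be shown. Call the multiset of cluster sizes the *shape* of a sample. Let $H_n^0$ be the space of kernels that depend only on the shape. Put $\mathcal P_n^0=I_n(H_n^0)$ and $SU^0_{N,k}=\{g^{[N]}:g\in H_k^0\}$. The operator $I_n^*$ maps functionals of the ranked weights into $H_n^0$.

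*Step 1: $\Gamma$ preserves the order.* Let $n\ge2$. By injectivity and a dimension count, $\mathcal P_n^0\ominus\mathcal P^0_{n-1}\ne\{0\}$. Each $F$ in this space has $I_r^*F=0$ for $r<n$, and so lies in $\mathcal J_n$. Hence $t_{n,n}\ne0$. On functionals of the weights we also have $I_1I_1^*=I_0I_0^*=\pi_0$.

Inverting (16), we find that $I_NI_N^*$ acts on these functionals as a linear combination of the $\pi_n$. It therefore preserves each $\mathcal P_k^0$. Since $I_N$ is injective, $I_N^*\mathcal P_k^0\subset SU^0_{N,k}$ for $k\le N$. The dimensions agree, because $I_N^*$ is injective on the range of $I_N$. From $\Gamma I_{N+1}^*=I_N^*$ we conclude that
$$\Gamma\, SU^0_{N+1,k}=SU^0_{N,k},\qquad k\le N.$$

*Step 2: the prediction rule is affine.* Fix $N\ge4$. Let $m_a$ be the number of clusters of size $a$ in $\mathbf X_N$, and let $q_a$ be the conditional probability that $X_{N+1}$ joins one of them. For $2\le r\le N$, the statistic $S_r=\sum_am_a\binom ar$ belongs to $SU^0_{N,r}$. By Step 1, applied to the same statistic at sample size $N+1$,
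$$\sum_aq_a\binom a{r-1}=\Gamma S_r-S_r=g^{[N]}\qquad\text{for some }g\in H_r^0.$$
The left side vanishes when all clusters have size at most $r-2$. Evaluate it on a shape of size $r$ with this property, completed by $N-r$ singletons. Induction on the number of non-singleton points shows that $g$ vanishes on all such shapes. Only the shapes $(r)$ and $(r-1,1)$ remain, so
$$\sum_aq_a\binom a{r-1}\in\operatorname{span}(S_r,S_{r-1}).\tag{17}$$
This holds trivially for $r=N+1$ as well.

By descending induction, $q_a$ is a linear combination of the $m_b$ with $b\ge a$. For $b>a\ge2$, the shape $(b,1,\dots,1)$ shows that the coefficient of $m_b$ is zero. Thus $q_a=w_am_a$ for $a\ge2$, with constants $w_a$. Evaluating (17) with $r=3$ on the shapes $(a,1,\dots,1)$ gives $w_a=u_Na+v_N$ for some constants $u_N,v_N$.

By (17) with $r=2$, the difference $q_1-(u_N+v_N)m_1$ is an affine function of $S_2$. It vanishes on the shapes $(N)$ and $(N-2,2)$, hence everywhere. So each cluster of size $a$ is joined with probability $u_Na+v_N$.

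*Step 3: identification of the parameters.* We finish with a sufficientness argument of the kind used by Zabell [19]. Add one point to a cluster of size $1$ and one to a cluster of size $2$, in either order. Exchangeability shows that $(u_N,v_N)=(u,v)/s_N$, with fixed $u,v$ and $s_N>0$. Next, join an old cluster and open a new one, in either order. This shows that $w=s_N-uN$ does not depend on $N$.

A new cluster is therefore opened with probability $(w-v\ell)/s_N$. Positivity for all $\ell$ forces $v\le0$, and we also have $u+v>0$ and $w-v>0$. Normalizing $u=1$ gives (7) for all $N\ge4$, with $\sigma=-v\in[0,1)$ and $\theta=w>-\sigma$.

Finally, consider the ratio of the partition probabilities of $\mathbf X$ to those of this Pitman–Yor sequence. It is unchanged when a point is added to a shape of size at least four. Any two shapes have a common extension, so the ratio is constant on these shapes, and hence equal to one. The two sequences therefore have the same law. $\square$
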